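# A covering argument for the vanishing of ℓᵖ-dimension, and short proofs of Hayes's computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes proved that finite-dimensional representations of infinite sofic groups have ℓᵖ-dimension zero. We prove this directly from the definition, for all $1\le p\le\infty$, using one maximal packing and one linear identity. We also give short direct proofs of the other two principal results of his paper: the dimensions of noncommutative $L^p$-spaces and the ℓᵖ-Betti numbers of free groups.

## 1. Results and previous work

In [H1], Hayes extended von Neumann dimension to uniformly bounded Banach space representations of sofic groups. The definition is recalled in §2. Our main purpose is a simple proof of the following vanishing theorem [H2, Theorem 2.1].

**Theorem A.** *Let $\Sigma$ be a sofic approximation of a countably infinite group $\Gamma$, and let $1\le p\le\infty$. Every uniformly bounded representation of $\Gamma$ on a finite-dimensional Banach space $V$ satisfies*
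$$\dim_{\Sigma,\ell^p}(V,\Gamma)=0.$$

The introduction of [H2] announces two further computations, proved there as Theorems 3.5 and 5.7. We prove them too.

**Theorem B.** *Let $\Sigma$ be an embedding sequence of a countable group $\Gamma$. Let $M$ be its group von Neumann algebra, with trace $\tau$, and let $q_1,\dots,q_n\in M$ be projections. For $1\le p<\infty$ and $V=\bigoplus_j L^p(M,\tau)q_j$,*
$$\dim_{\Sigma,S^p,\mathrm{mult}}(V,\Gamma)=\underline{\dim}_{\Sigma,S^p,\mathrm{mult}}(V,\Gamma)=\sum_j\tau(q_j).$$

**Theorem C.** *For every sofic approximation of the free group $\mathbb F_n$, the upper and lower ℓᵖ-dimensions of*
$$H^1_{\ell^p}(\mathbb F_n)\quad(1\le p\le2)\qquad\text{and}\qquad H_1^{\ell^p}(\mathbb F_n)\quad(1<p\le2)$$
*equal $n-1$. Moreover $H_1^{\ell^1}(\mathbb F_n)=0$, and the homology and cohomology vanish in degrees at least two.*

These results also appear in Hayes's thesis [H3]. I know of no proofs other than his.

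**The previous proof of Theorem A** has five stages.

1. Følner averaging and the Elek–Szabó conjugacy theorem [ES] allow one to change the sofic approximation of an amenable group.
2. The dimension is computed for finite groups.
3. It is computed for $\mathbb Z$, using unitarization and recurrence.
4. For the remaining torsion groups, compactness and subadditivity of dimension reduce the problem to the trivial representation.
5. For that representation, $\Sigma$ is extended to the orbit equivalence relation of a Bernoulli shift, and periodic subrelations are used.

**What is new.** Section 3 replaces all five stages by one elementary argument, with no case distinction on $\Gamma$, $V$ or $p$. The idea we keep from [H2, Lemma 2.12] is that an almost invariant vector is almost determined by its values on a small set. We observe that any small set with boundedly many translates covering the sofic model will do, and that this works for every finite-dimensional representation at once.

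Sections 4–6 are needed only for Theorems B and C.

- For Theorem B, an extreme point argument replaces volume packing, the volume estimates for Schatten balls and Santaló's inequality.
- For Theorem C, the covering lemma replaces both constructions of $n-1$ generators. This also repairs the case $p=1$; see the remark in §6.1.

From [H1] we use only that the dimension is well defined, that is, independent of the generators and of the choice of an equivalent norm on $V$. We use neither subadditivity nor any previously computed dimension, and no result of [H2].

## 2. The definition

Write $[d]=\{1,\dots,d\}$. A *sofic approximation* is a sequence of maps $\sigma_i:\Gamma\to\operatorname{Sym}(d_i)$ with $\sigma_i(e)=1$ and the following property. For fixed $g,h\in\Gamma$, all but $o(d_i)$ points $a\in[d_i]$ satisfy
$$\sigma_i(g)\sigma_i(h)a=\sigma_i(gh)a,\qquad\text{and}\qquad \sigma_i(g)a\ne\sigma_i(h)a\ \text{ if }g\ne h.$$
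The permutations act isometrically on $Y_i=\ell^p(d_i)$ by $(\sigma_i(g)\xi)(a)=\xi(\sigma_i(g)^{-1}a)$.

Let $x_1,\dots,x_r\in V$ be *generators*, meaning that their translates span a dense subspace. A *test* is a triple $u=(F,m,\delta)$ with $e\in F\subset\Gamma$ finite, $m\ge r$ and $\delta>0$. A *$u$-map* is a linear contraction
$$T:\operatorname{span}\{gx_j:g\in F^m,\ j\le r\}\to Y_i$$
such that
$$\|T(g_1\cdots g_kx_j)-\sigma_i(g_1)\cdots\sigma_i(g_k)Tx_j\|<\delta \tag{1}$$
for all $j\le r$, $k\le m$ and $g_1,\dots,g_k\in F$.

Let $\mathcal M_i(u)\subset Y_i^r$ be the set of tuples $(Tx_1,\dots,Tx_r)$ coming from $u$-maps. Give $Y_i^r$ the norm $\sum_j\|\xi_j\|$. A subspace *$\varepsilon$-contains* a set if every point of the set is at distance less than $\varepsilon$ from it. Let $N_i(u,\varepsilon)$ be the least dimension of a subspace that $\varepsilon$-contains $\mathcal M_i(u)$. Then
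$$\dim_{\Sigma,\ell^p}(V,\Gamma)=\sup_{\varepsilon>0}\ \inf_u\ \limsup_{i\to\infty}\frac{N_i(u,\varepsilon)}{\dim Y_i}.$$
The lower dimension $\underline{\dim}$ is defined with $\liminf_i$.

This is Hayes's definition for the generating sequence $(x_1,\dots,x_r,0,0,\dots)$. His limits over $u$ are infima because $\mathcal M_i(u)$ shrinks as the test becomes stricter.

We usually write $\sigma,d$ for $\sigma_i,d_i$. The symbol $1_A$ denotes both the indicator of $A$ and multiplication by it.

## 3. Proof of Theorem A

The following is the usual maximal packing argument, as in Ruzsa's covering lemma [R].

**Lemma 1.** *Let $K\subset\Gamma$ be finite and nonempty, and put $F=K^{-1}K$. For each $i$ there are a set $D\subset[d]$ and a partition $[d]=\bigsqcup_{g\in F}A_g$ such that*
$$|D|\le d/|K|+o(d),\qquad A_g\subset\sigma(g)D.$$

*Proof.* Call $a\in[d]$ *good* if the points $\sigma(s)a$, $s\in K$, are distinct and $\sigma(s)\sigma(s^{-1}t)a=\sigma(t)a$ for all $s,t\in K$. Only $o(d)$ points are bad. Choose a maximal set $B$ of good points such that the sets $\sigma(K)b$, $b\in B$, are pairwise disjoint. Then $|B|\le d/|K|$.

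If $a$ is good, maximality gives $b\in B$ and $s,t\in K$ with $\sigma(s)a=\sigma(t)b$. Hence $a=\sigma(s^{-1}t)b$. Let $D$ consist of $B$ and the bad points. The sets $\sigma(g)D$, $g\in F$, cover $[d]$, and we shrink them to a partition. ∎

*Proof of Theorem A.* Take a basis $x_1,\dots,x_r$ of $V$ as generators, and identify a linear map $T:V\to\ell^p(d)$ with $(Tx_1,\dots,Tx_r)$. Fix $K$, and let $F,D,A_g$ be as in Lemma 1. Define a linear operator on the space of all such maps by
$$L(T)=\sum_{g\in F}1_{A_g}\,\sigma(g)\,T\,g^{-1}.$$
Since $A_g\subset\sigma(g)D$, we have $L(T)=L(1_DT)$. Thus $\operatorname{rank}L\le r|D|$. Since the $A_g$ partition $[d]$,
$$T-L(T)=\sum_{g\in F}1_{A_g}\bigl(Tg-\sigma(g)T\bigr)g^{-1}. \tag{2}$$

Write $g^{-1}x_j=\sum_l c_{gjl}x_l$ and put $C=\sum_{g\in F}\sum_{j,l}|c_{gjl}|$. This constant does not depend on $i$ or $\delta$. If $T$ is a $u$-map for $u=(F,r,\delta)$, then (1) and (2) give
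$$\sum_j\|Tx_j-L(T)x_j\|_p\le C\delta.$$
Given $\varepsilon>0$, choose $\delta$ with $C\delta<\varepsilon$. The range of $L$ then $\varepsilon$-contains $\mathcal M_i(u)$, so $N_i(u,\varepsilon)\le rd/|K|+o(d)$. Therefore
$$\dim_{\Sigma,\ell^p}(V,\Gamma)\le\frac{\dim_{\mathbb C}V}{|K|}.$$
As $\Gamma$ is infinite, $|K|$ can be arbitrarily large. ∎

## 4. A width lemma

The next lemma gives the lower bound in Theorem B, and in Theorem C for $p=1$. For $s=1$ its proof is the classical extreme point argument for widths of cubes (see [P]). The matrix perturbation is that of Hinrichs, Prochno and Vybíral [HPV, §2.3], which goes back to Friedland and Loewy [FL].

**Lemma 2.** *Let $Z,W$ be subspaces of $M_s(\mathbb C)^N$. Suppose that for every tuple of contractions $X\in Z$ there is $w\in W$ with $\sum_j\operatorname{Tr}|X_j-w_j|\le R$. Then $\dim W\ge\dim Z-2sR$.*

*Proof.* Put $Z_0=Z\cap W^\perp$, using the Hilbert–Schmidt inner product. Let $X$ be an extreme point of the compact convex set of tuples of contractions in $Z_0$. In singular value bases, $X_j=I_{k_j}\oplus X_j'$ with $\|X_j'\|_\infty<1$.

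Requiring the first $k_j$ rows and columns of each $Y_j$ to vanish in these bases imposes at most $2s\sum_jk_j$ linear conditions on $Y\in Z_0$. For any solution $Y$ and small $t>0$, both $X\pm tY$ are tuples of contractions, so $Y=0$ by extremality. Hence
$$\dim Z-\dim W\le\dim Z_0\le2s\sum_jk_j.$$
Choose $w$ as in the hypothesis. Since $X\perp w$,
$$\sum_jk_j\le\sum_j\operatorname{Tr}X_j^*X_j=\sum_j\operatorname{Tr}X_j^*(X_j-w_j)\le R.\qquad∎$$

## 5. Proof of Theorem B

Write $\operatorname{tr}=\frac1d\operatorname{Tr}$ and $\|A\|_p=(\operatorname{tr}|A|^p)^{1/p}$. An *embedding sequence* consists of maps $\sigma_i:\Gamma\to U(d_i)$ with $\sigma_i(e)=1$, $\|\sigma_i(gh)-\sigma_i(g)\sigma_i(h)\|_2\to0$ for all $g,h$, and $\operatorname{tr}\sigma_i(g)\to0$ for $g\ne e$. The dimension $\dim_{\Sigma,S^p,\mathrm{mult}}$ is defined as in §2, with $\sigma_i(g)$ acting by left multiplication on $Y_i=(M_{d_i}(\mathbb C),\|\cdot\|_p)$.

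Extend $\sigma_i$ linearly to $\mathbb C\Gamma$. Then $\|\sigma_i(a)\|_\infty\le|a|_1$, where $|a|_1$ is the sum of the moduli of the coefficients. The joint $*$-moments of the $\sigma_i(g)$ converge to those of the group elements. Approximating $t^{p/2}$ uniformly by polynomials on a bounded interval, we obtain, for every $*$-polynomial $P$,
$$\|P(\sigma_i(g_1),\dots,\sigma_i(g_k))\|_p\to\|P(g_1,\dots,g_k)\|_p. \tag{3}$$

We need a standard lifting fact.

**Lemma 3.** *For each projection $q\in M$ there are projections $Q_i\in M_{d_i}(\mathbb C)$ such that*
$$\|\sigma_i(a)+\sigma_i(b)Q_i\|_p\to\|a+bq\|_p\qquad(a,b\in\mathbb C\Gamma). \tag{4}$$
*In particular, $\operatorname{tr}Q_i\to\tau(q)$.*

*Proof.* By Kaplansky's density theorem there are self-adjoint $c_k\in\mathbb C\Gamma$, bounded in operator norm, with $\|c_k-q\|_p\to0$. Put $Q_{ik}=1_{[1/2,\infty)}(\operatorname{Re}\sigma_i(c_k))$. For real $t$ we have $|t-1_{[1/2,\infty)}(t)|\le2|t^2-t|$, so (3) gives
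$$\limsup_i\|\sigma_i(c_k)-Q_{ik}\|_p\le2\|c_k^2-c_k\|_p.$$
By (3) again, the error in (4) with $Q_{ik}$ in place of $Q_i$ has upper limit at most
$$|b|_1\bigl(2\|c_k^2-c_k\|_p+\|c_k-q\|_p\bigr),$$
which tends to zero as $k\to\infty$. Taking $Q_i=Q_{i,k(i)}$ with $k(i)\to\infty$ slowly enough gives (4) for the countably many pairs $a,b$ with Gaussian rational coefficients. The general case follows by approximation in $|\cdot|_1$. ∎

Discard any zero $q_j$. Give $V$ the sum norm, and let the generator $x_j$ be $q_j$ in the $j$th summand. Suppressing $i$, write $Q_j$ for the projections that Lemma 3 associates with $q_j$.

**Upper bound.** Let $0<\kappa<\min(1,\varepsilon/3n)$. Choose $c_j\in\mathbb C\Gamma$ with $\|c_j-q_j\|_p<\kappa^2$, so that $\|x_j-c_jx_j\|<\kappa^2$. If $F$ contains the supports of the $c_j$ and $\delta$ is small, every $\xi\in\mathcal M_i(u)$ satisfies
$$\|\xi_j\|_p\le1,\qquad\|\xi_j-\sigma(c_j)\xi_j\|_p<2\kappa^2.$$

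For large $i$, (4) gives $\|\sigma(c_j)-Q_j\|_p<\kappa^2$. At most $\kappa^pd$ singular values of $\sigma(c_j)-Q_j$ therefore exceed $\kappa$. So there is a matrix $B_j$ with
$$\|\sigma(c_j)-B_j\|_\infty\le\kappa,\qquad\operatorname{rank}B_j\le\operatorname{rank}Q_j+\kappa^pd.$$
It follows that $\|\xi_j-B_j\xi_j\|_p<3\kappa$. Thus $\bigoplus_jB_jM_d(\mathbb C)$ $\varepsilon$-contains $\mathcal M_i(u)$, and its dimension is at most $d^2(\sum_j\operatorname{tr}Q_j+n\kappa^p)$. Let $i\to\infty$ and then $\kappa\to0$.

**Lower bound.** Fix a test $u$. As in [H2], we produce $u$-maps by right multiplication. On $E_j=\operatorname{span}\{gq_j:g\in F^m\}$, choose a linear map $\lambda_j:E_j\to\mathbb C\Gamma$ with $\lambda_j(v)q_j=v$ and $\lambda_j(q_j)=1$. Put
$$S_jv=\sigma(\lambda_j(v))Q_j.$$
By (4), $\|S_jv\|_p\to\|v\|_p$. The convergence is uniform on the unit sphere, since $E_j$ is finite-dimensional and the $S_j$ are bounded uniformly in $i$. So $\|S_j\|\le2$ for large $i$.

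For $g=g_1\cdots g_k$ as in (1), we have $(\lambda_j(gq_j)-g)q_j=0$. Hence (4) and (3) give
$$\|S_j(gq_j)-\sigma(g_1)\cdots\sigma(g_k)Q_j\|_p\to0.$$
Consequently, once $i$ is large,
$$T(v_1,\dots,v_n)=\tfrac12\sum_j(S_jv_j)X_j$$
is a $u$-map for every tuple of contractions $X$ in $Z=\bigoplus_jQ_jM_d(\mathbb C)$. It satisfies $Tx_j=X_j/2$.

Suppose $W$ $\varepsilon$-contains $\mathcal M_i(u)$. Since $\operatorname{Tr}|A|\le d\|A\|_p$, Lemma 2 applies with $s=d$ and $R=2\varepsilon d$. It gives
$$\dim W\ge d^2\Bigl(\sum_j\operatorname{tr}Q_j-4\varepsilon\Bigr).$$
Let $i\to\infty$ and then $\varepsilon\to0$. ∎

## 6. Proof of Theorem C

Let $\Gamma=\mathbb F_n$ have free generators $\gamma_1,\dots,\gamma_n$. The vertex and edge spaces of its Cayley tree are $C^0=\ell^p(\Gamma)$ and $C^1=\ell^p(\Gamma\times[n])$, with $\Gamma$ acting by left translation. Let $o\in C^0$ and $y_j\in C^1$ be the unit vectors at $e$ and $(e,j)$. The boundary and coboundary are the mutually transposed operators
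$$\partial(gy_j)=g(\gamma_j-1)o,\qquad\nabla(go)=\sum_jg(\gamma_j^{-1}-1)y_j.$$
By definition, $H_1^{\ell^p}=\ker\partial$ and $H^1_{\ell^p}=C^1/\overline{\nabla C^0}$.

The higher groups vanish because a tree has no higher cells. If $p=1$, summing $\partial f$ over the vertices on one side of an edge gives the value of $f$ on that edge, up to sign. Hence $H_1^{\ell^1}=0$. If $n=1$, cycles are constant, so $H_1^{\ell^p}=0$, and the upper bound below settles the cohomology. In §6.2 and §6.3 we may therefore assume $n\ge2$.

### 6.1. The upper bound for cohomology

Use the classes $x_j$ of the $y_j$ as generators. They satisfy $\sum_j(1-\gamma_j^{-1})x_j=0$. Put $U_j=\sigma(\gamma_j^{-1})$. If $F$ contains the $\gamma_j^{-1}$, every $\xi\in\mathcal M_i(u)$ satisfies
$$\Bigl\|\sum_j(1-U_j)\xi_j\Bigr\|_p<n\delta. \tag{5}$$

The maps $t\mapsto U_n^t$ form a sofic approximation of $\mathbb Z$. Apply Lemma 1 to it with $K=\{0,\dots,k-1\}$, and put $L=\sum_{|t|<k}1_{A_t}U_n^t$. As in §3, $L=L1_D$, so $\operatorname{rank}L\le d/k+o(d)$. Telescoping each $1-U_n^t$ gives
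$$1-L=\sum_{|t|<k}1_{A_t}(1-U_n^t)=B(1-U_n)$$
for an operator $B$ with $\|B\|\le k^2$. By (5), $\xi$ is within $k^2n\delta$ of
$$\Bigl(\xi_1,\dots,\xi_{n-1},\ L\xi_n-B\sum_{j<n}(1-U_j)\xi_j\Bigr).$$
These tuples lie in a subspace of dimension at most $(n-1)d+\operatorname{rank}L$. Choosing $\delta<\varepsilon/(k^2n)$ and then letting $k\to\infty$ proves $\dim_{\Sigma,\ell^p}(H^1_{\ell^p},\Gamma)\le n-1$.

*Remark.* In [H2] this bound is deduced from Lemma 5.2 there, which says that $H^1_{\ell^p}$ has $n-1$ generators. That lemma fails for $p=1$. Summing each of the $n$ coordinates induces an invariant surjection $H^1_{\ell^1}\to\mathbb C^n$, so $n$ generators are needed. The argument above includes $p=1$.

### 6.2. The lower bound for $p=1$

Keep the same generators and fix $u$. Let $\pi:\Gamma\to\operatorname{Sym}(d)$ be the homomorphism with $\pi(\gamma_j)=\sigma(\gamma_j)$. Let $G$ be the set of points at which $\pi(g_1\cdots g_k)$ and $\sigma(g_1)\cdots\sigma(g_k)$ agree for all the words in (1). Then $|G|=d-o(d)$, so
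$$Z=\Bigl\{\xi\in\ell^1(G)^n:\sum_j(\pi(\gamma_j)^{-1}-1)\xi_j=0\Bigr\}$$
has dimension at least $(n-1)d-o(d)$.

For $\xi$ in the unit ball of $Z$, the rule $gy_j\mapsto\pi(g)\xi_j$ defines a contraction $C^1\to\ell^1(d)$ that kills $\nabla C^0$. The induced map on $H^1_{\ell^1}$ satisfies (1) with zero error. Thus $\mathcal M_i(u)$ contains the unit ball of $Z$.

A vector whose $nd$ entries have modulus at most one has norm at most $nd$. So Lemma 2 applies with $s=1$, $N=nd$ and $R=\varepsilon nd$, and gives
$$N_i(u,\varepsilon)\ge(n-1-2n\varepsilon)d-o(d).$$
The lower dimension is therefore at least $n-1$.

### 6.3. The case $1<p\le2$

**Homology and cohomology are isomorphic.** We reprove the Hodge decomposition of [H2, Corollary 5.5]. Fix an end of the tree, so that every vertex has one parent and $b=2n-1$ children. Let $(Jf)(v)$ be the value of $f$ at the parent of $v$. Then $\Delta=\partial\nabla=2n-(J+J^t)$, and on $\ell^p$
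$$\|J+J^t\|\le b^{1/p}+b^{1-1/p}<b+1=2n.$$
Thus $\Delta$ is invertible on both $\ell^p$ and $\ell^2$, by the same Neumann series.

The operator $P=1-\nabla\Delta^{-1}\partial$ is a bounded equivariant projection on $C^1$, with range $\ker\partial$ and kernel $\nabla C^0$. Hence $H^1_{\ell^p}\cong H_1^{\ell^p}$. By §6.1, it remains to prove the lower bound for $H_1^{\ell^p}$.

Use the generators $x_j=Py_j$. By equivariance,
$$\sum_j\langle\Delta^{-1}\partial y_j,\partial y_j\rangle=\sum_j\langle\Delta^{-1}(2-\gamma_j-\gamma_j^{-1})o,o\rangle=\langle\Delta^{-1}\Delta o,o\rangle=1.$$
Since $P$ is an orthogonal projection on $\ell^2$, it follows that
$$\sum_j\|x_j\|_2^2=\sum_j\langle x_j,y_j\rangle=n-1. \tag{6}$$

**The lower bound.** We use local charts and a trace estimate, in the spirit of [V] and [H1]. Fix $u$. Choose a finite set $K\ni e$ so large that each $x_j$ has ℓᵖ-norm less than $\delta$ on $(K\mathbin\triangle g^{-1}K)\times[n]$, for every $g\in F^m$.

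Let $G$ consist of the points $a$ such that $h\mapsto\sigma(h)a$ is injective on $F^mK$ and
$$\sigma(g_1)\cdots\sigma(g_k)\sigma(h)a=\sigma(g_1\cdots g_kh)a$$
for all $h\in K$ and all the words in (1). Then $|G|=d-o(d)$. For $a\in G$ and $l\le n$, define the contraction
$$T_{a,l}f=\sum_{h\in K}f(h,l)\,1_{\{\sigma(h)a\}}.$$
For $g=g_1\cdots g_k$, the two vectors compared in (1) are the sums of $x_j(h,l)1_{\{\sigma(gh)a\}}$ over $h\in g^{-1}K$ and over $h\in K$. By the choice of $K$, each $T_{a,l}$ restricts to a $u$-map.

Let $\Xi$ be the $nd\times nd$ matrix whose column $(a,l)$ is $(T_{a,l}x_j)_{j\le n}$ for $a\in G$, and zero otherwise. For $a\in G$, its diagonal entry at $(a,l)$ is $\langle x_l,y_l\rangle$. By (6),
$$\operatorname{Tr}\Xi=(n-1)|G|,\qquad\operatorname{Tr}\Xi^*\Xi\le(n-1)d.$$

Suppose $W$ $\varepsilon$-contains $\mathcal M_i(u)$, and let $\Pi$ be the orthogonal projection onto $W$. Since $p\le2$, every column of $(1-\Pi)\Xi$ has Euclidean norm less than $\varepsilon$. By Cauchy–Schwarz,
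$$(n-1)|G|\le|\operatorname{Tr}\Pi\Xi|+\varepsilon nd\le\sqrt{(n-1)\,d\,\dim W}+\varepsilon nd.$$
Divide by $d$, let $i\to\infty$, and then let $\varepsilon\to0$. The lower dimension is at least $n-1$, which completes the proof. ∎
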